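\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{{\bf g}}
\newcommand{\ts}{{\bf t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\sh}{{\rm sh}}
\newcommand{\lo}{{\rm lg}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\head}[1]{\medskip{\it #1:}}

\begin{document}

\begin{center}
{\bf EQUIVARIANCE AND BRST ON AN ARBITRARY SUPERSPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
The superfield model of equivariant cohomology is extended from the odd line to every flat superspace, with any dimension, any number of supercharges and any supertranslation algebra. The local BRST complex of a superconnection coupled to a $G$-manifold $M$ is shown to be the direct sum of a free complex and a complex induced from the two nilpotent operators of the original model. In particular, the gauge invariant local operators consist of free multiplets and of one closed $k$-superform for each basis element of $H^k_G(M)$. This is used to classify off-shell Lagrangians modulo D-terms, superspace Chern-Simons terms and anomalies. It also determines the superspaces on which the cocycle of a momentum map obstructs the gauging of the symplectic form. The superfields may be unconstrained or obey conventional constraints.

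\section{Introduction}

This paper concerns the equivariant cohomology that appears when a gauge theory is formulated in superspace. We want to know how much of the theory this cohomology controls when there are many supercharges, and when they close on translations.

The basic example is the model of Niemi and Tirkkonen \cite{nt}, which builds on the work of Ouvry, Stora and van Baal \cite{osvb}; see also \cite{horne,kalkman}. For a group $G$ acting on a manifold $M$, they assemble the forms on $M$ and two Weil algebras into superfields. The BRST operator $s$ becomes the translation in an odd coordinate $\theta$, and a second nilpotent operator $\w$ imposes the superspace Gauss law. On the kernel of $\w$ the cohomology of $s$ is $H_G^*(M)$. Their second odd coordinate only accompanies the momenta. The fields themselves are a map to $M$, a connection and a ghost on the odd line $\R^{0|1}$.

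Other superspaces have since been treated separately. Equivariant cohomology on $\R^{0|2}$ was introduced by Dijkgraaf and Moore \cite{dm} and expressed through the ordinary one by Zucchini \cite{zu}. Kochan and \v Severa \cite{ks} decomposed the corresponding ungauged algebra into multiplets. The observables of pure topological Yang-Mills theory, where the supercharges anticommute, were classified in \cite{boldo} for one supercharge and in \cite{cps} for any number. Without supersymmetry there is the covariant Poincar\'e lemma, together with the reduction of the descent equations to the algebra of forms \cite{bdk,dhtv,bbh}. With nontrivial anticommutators, the BRST cohomology of four dimensional theories with four supercharges was computed by Brandt \cite{brandt}. The cohomology of the supertranslation algebra is known to play a role in such problems \cite{bh,brandt2,msx}.

\medskip

Here we consider all superspaces $\R^{m|N}$ with $N\geq1$ at once. The supertranslation algebra $\ts$, the connected group $G$ and the target $M$ are arbitrary, and operators may contain any number of derivatives. We shall prove that the algebra $\Op$ of gauge invariant local operators decomposes under $\ts$ as
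\be
\Op~\cong~\bigoplus_{k\geq0}Z_k\otimes H^k_G(M)~\oplus~\mbox{(free module)}\ ,
\label{intro}
\ee
where $Z_k$ is the multiplet of a closed $k$-superform. The results of \cite{nt} and \cite{zu} on equivariant cohomology are the cases $\R^{0|1}$ and $\R^{0|2}$. More strongly, the entire local BRST complex is determined, up to a free summand, by the operators $s$ and $\w$ on the odd line.

The proof uses a Casimir operator of the projective transformations of superspace as a Laplacian. This technique goes back to Kostant \cite{kostant}, and the projective Casimir is a standard tool in equivariant quantization \cite{lo,mr}. For $\R^{0|2}$ the projective generators already occur in \cite{zu,ks}. That forms are exceptional among tensor fields is familiar from the representations of vector fields \cite{rudakov,sst}, and from the counting of operators with the conformal algebra \cite{hlmm}. What we add is the decomposition of the gauge theory complex on a general superspace, and its consequences.

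Section 2 recalls the model of \cite{nt} and Section 3 introduces the local operators. Section 4 analyzes the Casimir, and Section 5 proves the decomposition. We apply it to actions and anomalies in Section 6, and to extensions of the symplectic form in Section 7. Conventional constraints are included in Section 8.

\section{The BRST model}

Let a connected Lie group $G$ act on a manifold $M$ with local coordinates $z^i$. The action is generated by vector fields $\X_a$ that represent the Lie algebra $\g$. Neither $G$ nor $M$ has to be compact. We adjoin two Weil algebras to the differential forms,
\[
\E~=~\Omega(M)\otimes W(\g)\otimes\bar W(\g)\ ,
\]
with $\g$-valued generators $\eta,\phi$ and $\bar\eta,\bar\phi$. The form degree and ghost number of $dz^i,\eta,\phi,\bar\eta,\bar\phi$ are $(1,0)$, $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$, and their sum gives the parity. We write $\E^k$ for the part of form degree $k$, and $\E^{(g)}$ for the part of ghost number $g$.

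The two nilpotent derivations are defined by
\be
sz^i=dz^i\ ,\qquad s\eta=\phi\ ,\qquad s\bar\eta=\bar\phi\ ,
\ee
\be
\w z^i=\bar\eta^a\X_a^i\ ,\qquad
\w\eta=-s\bar\eta-[\eta,\bar\eta]\ ,\qquad
\w\bar\eta=-\tfrac12[\bar\eta,\bar\eta]\ ,
\label{w}
\ee
and $s\w+\w s=0$. They are the operators $s_o$ and $\w_o$ of \cite{nt}. Since the generators of the Weil algebras form doublets, $s$ has the cohomology $H^*(M)$ on $\E^{(0)}$ and is acyclic on $\E^{(g)}$ for $g>0$.

The kernel of $\w$ in $\E^{(0)}$ is the basic subcomplex $\Omega_G$ of the Weil model, which is isomorphic to the Cartan complex. We denote its cohomology by $H_G^*(M)$. For compact $G$ this is the topological equivariant cohomology \cite{ab}. We shall also need the relative groups
\be
H^{k+1}_\rel~=~H^k(s,\E^{(0)}/\Omega_G)\ ,
\label{rel}
\ee
which appear in the exact sequence
\[
H^k_G(M)\to H^k(M)\to H^{k+1}_\rel\to H^{k+1}_G(M)\to H^{k+1}(M)\ .
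\]

\section{Local operators in superspace}

Consider $\Sigma=\R^{m|N}$, $N\geq1$, with coordinates $\zeta^A=(x^\mu,\theta^\alpha)$ and covariant derivatives
\[
D_\mu=\del_\mu\ ,\qquad
D_\alpha=\del_\alpha+\Gamma^\mu_{\alpha\beta}\theta^\beta\del_\mu\ ,\qquad
\{D_\alpha,D_\beta\}=2\Gamma^\mu_{\alpha\beta}D_\mu\ .
\]
Here $\Gamma$ is any real tensor symmetric in $\alpha,\beta$, possibly zero. The $D_A$ span the algebra $\ts$, and $U$ is its enveloping algebra. We denote by $V$ the super vector space spanned by the $\del_A$. Symmetric and exterior powers of $V$ are understood in the graded sense, so that $\Lambda^kV\neq0$ for every $k$.

\head{The BRST Complex} The fields are a map $X:\Sigma\to M$, a $\g$-valued one-form $\A$ and a ghost $C$. The substitution
\[
z\to X\ ,\qquad\eta\to\A\ ,\qquad\bar\eta\to C\ ,\qquad s\to d
\]
turns each $\alpha\in\E^k$ into a $k$-superform $\hat\alpha$, and it turns (\ref{w}) into the usual BRST transformations of a gauged sigma model.

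A local operator is a function of the Taylor coefficients of the fields at $\zeta=0$, smooth in $X(0)$ and polynomial in the others. Equivalently, it is a superfield built from the fields and their $D_A$-derivatives, with no explicit dependence on $\zeta$. The local operators form a complex $(\B,\w)$, and $\Op=H^0(\w,\B)$ consists of the gauge invariant ones. We define the {\it weight} of a monomial as its number of lower superspace indices. For example $\del_A\del_BX$ and $\del_A\A_B$ have weight two.

Every vector field on $\Sigma$ acts on $\B$ through the Lie derivative of the fields, and this action commutes with $\w$. Constant vector fields act as total derivatives $\del_A$ and raise the weight by one. Linear vector fields generate $gl(V)$ and preserve the weight. The supersymmetry generators $\del_\alpha-\Gamma^\mu_{\alpha\beta}\theta^\beta\del_\mu$ anticommute with the $D_\alpha$ and agree with them at the origin, so they implement the action of $D_\alpha$. Thus, as operators on $\B$,
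\be
D_A~=~\del_A+\mbox{(an element of $gl(V)$)}\ .
\label{tri}
\ee

Suppose a module is free over the algebra $S(V)$ of the $\del_A$, with a basis of definite nonnegative weights. By (\ref{tri}), replacing each ordered monomial in the $\del_A$ by the same monomial in the $D_A$ only adds terms of lower weight. Hence the module is also free over $U$, with the same basis.

\head{The Multiplets of Forms} Let
\[
P_k~=~S(V)\otimes\Lambda^kV
\]
be the span of the Taylor coefficients of a generic $k$-superform. Its elements are linear functionals on forms, and composition with $d$ defines $\delta:P_{k+1}\to P_k$. This map commutes with all vector fields. By the polynomial Poincar\'e lemma,
\be
\ldots\to P_2\to P_1\to P_0\to\R\to0
\label{res}
\ee
is exact, so it is a free resolution of the trivial $U$-module. The multiplet of a closed $k$-superform is
\[
Z_k~=~P_k/\delta P_{k+1}\ .
\]

The quotient $P_k/\ts P_k=\Lambda^k\ts$ is dual to the supersymmetric forms on $\Sigma$. These are polynomials in commuting $\xi^\alpha=d\theta^\alpha$ and anticommuting $e^\mu$, with $de^\mu$ proportional to
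\be
q^\mu(\xi)~=~\Gamma^\mu_{\alpha\beta}\xi^\alpha\xi^\beta\ .
\label{quad}
\ee
The homology of $(\Lambda^*\ts,\delta)$ is therefore the Lie superalgebra homology $H_k(\ts)=\Tor^U_k(\R,\R)$. It is dual to the Koszul homology of the quadrics (\ref{quad}).

For any complex $(E,s)$ in nonnegative degrees we define
\be
P\otimes_sE~=~\Bigl(\bigoplus_kP_k\otimes E^k\Bigr)\Big/
\bigl(\delta p\otimes\alpha-p\otimes s\alpha\bigr)\ .
\label{tens}
\ee
Choose a decomposition $E^k=H^k\oplus sE'^{\,k-1}\oplus E'^{\,k}$ into cohomology representatives and doublets. A representative of degree $k$ contributes $Z_k$ to (\ref{tens}). For a doublet $(\alpha,s\alpha)$ the relations just eliminate $p\otimes s\alpha$. Consequently
\be
P\otimes_sE~\cong~\bigoplus_kZ_k\otimes H^k(s,E)~\oplus~\bigoplus_kP_k\otimes E'^{\,k}\ ,
\label{split}
\ee
and the second sum is free over $U$.

\section{The projective Casimir operator}

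We regard $\Sigma$ as an affine chart in the projective space of $\R\oplus V$. The vector fields $\del_A$, $\zeta^B\del_A$ and $\zeta^A\zeta^B\del_B$ then define a representation of $gl(\R\oplus V)=gl(m+1|N)$ on $\B$. Its matrix units $E_{IJ}$, $I,J\in\{0,A\}$, satisfy
\be
[E_{IJ},E_{KL}]=\delta_{JK}E_{IL}-(-1)^{(|I|+|J|)(|K|+|L|)}\delta_{IL}E_{KJ}\ .
\label{gl}
\ee
Here $E_{A0}=\del_A$, the $E_{AB}$ span $gl(V)$, and $K_A=E_{0A}$ lowers the weight by one. The unit matrix acts trivially, so that $\sum E_{AA}=n$ and $E_{00}=-n$ in weight $n$.

We need the following part of Schur-Weyl duality for super vector spaces \cite{br,sergeev}. The space $V^{\otimes n}$ is a direct sum of $gl(V)$-modules $S_\lambda V$, labelled by Young diagrams with $n$ boxes. Those that do not vanish are absolutely irreducible and mutually inequivalent. The sum of all graded transpositions acts on $S_\lambda V$ by $\sum(j-i)$, summed over the boxes, where $i$ is the row and $j$ the column of a box. By Pieri's rule, $S^rV\otimes S_\lambda V$ is the sum of those $S_{\lambda'}V$ for which $\lambda'$ arises by adding $r$ boxes to $\lambda$, no two in the same column.

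We call a $gl(m+1|N)$-module $F=\bigoplus_{n\geq0}F_n$ {\it tensorial} if $E_{00}=-n$ on $F_n$, and if $F_n$ is a direct sum of copies of modules $S_\lambda V$ with $n$ boxes. The multiplicities may be infinite. Submodules and quotients inherit this property. The $P_k$ are tensorial. So is $\B$, since $gl(V)$ acts $C^\infty(M)$-linearly and only transforms the indices of a monomial. The {\it column part} of $F$ is the sum of all copies of $\Lambda^nV$ in all $F_n$.

\head{The Spectrum} Consider the central element
\[
2\Delta~=~\sum_{I,J}(-1)^{|J|}E_{IJ}E_{JI}
\]
on $F_n$. The terms with $I,J\neq0$ give $n(m-N)$ plus twice the sum of transpositions, and $E_{00}^2$ gives $n^2$. From (\ref{gl}),
\[
\sum_A(-1)^{|A|}E_{0A}E_{A0}~=~\sum_A\del_AK_A-n(m-N)-n\ .
\]
The dimension of superspace cancels in the sum, and on a copy of $S_\lambda V$ we obtain
\be
\Delta~=~c(\lambda)+\sum_A\del_AK_A\ ,\qquad
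c(\lambda)=\binom n2+\sum_{(i,j)\in\lambda}(j-i)\ .
\label{cas}
\ee

Adding the box $(i,j)$ to a diagram with $n$ boxes increases $c$ by $n+j-i$. Since $i\leq n+1$ and $j\geq1$, this is nonnegative. It vanishes only for the box $(n+1,1)$, that is, when a single column is made longer. Starting from the empty diagram we find that $c(\lambda)\geq0$, with equality exactly when $\lambda$ is a column. We also find that
\be
\lambda'\supsetneq\lambda\ ,\quad\lambda\mbox{ not a column}
\qquad\Longrightarrow\qquad c(\lambda')>c(\lambda)\ .
\label{mono}
\ee

\head{Short and Long Modules} Let $F$ be tensorial. The spaces
\[
F_{(n)}~=~S(V)\,(F_0+\ldots+F_n)
\]
are submodules that exhaust $F$. The quotient $F_{(n)}/F_{(n-1)}$ is generated by its part $T_n$ of weight $n$, and $T_n$ is annihilated by the $K_A$. There is thus a surjection from the induced module,
\be
S(V)\otimes T_n~\longrightarrow~F_{(n)}/F_{(n-1)}\ .
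\label{verma}
\ee
By (\ref{cas}) and centrality, $\Delta$ acts as $c(\lambda)$ on each summand $S(V)\otimes S_\lambda V$ of the left hand side. It follows that $\Delta$ obeys a polynomial equation with real roots on each $F_n$. Therefore
\[
F~=~F^\sh\oplus F^\lo\ ,
\]
where $\Delta$ is locally nilpotent on the {\it short} part $F^\sh$ and invertible on the {\it long} part $F^\lo$. All module maps respect this decomposition.

If $F$ is short, every $T_n$ contains only columns. These lift to $F_n$ by complete reducibility, so $F$ is generated by its column part.

If $F$ is long, no $T_n$ contains a column. By Pieri's rule neither does $F$. We claim that (\ref{verma}) is then injective. Otherwise the lowest weight of its kernel exceeds $n$, and in this weight the kernel contains some $S_{\lambda'}V$ that is annihilated by the $K_A$. On it $\Delta=c(\lambda')$. It has a nonzero projection to some summand $S(V)\otimes S_\lambda V$, which gives $\lambda'\supsetneq\lambda$ and $c(\lambda')=c(\lambda)$. This contradicts (\ref{mono}). All quotients $F_{(n)}/F_{(n-1)}$ are thus free, and lifting their bases gives a basis of $F$. We have proved:

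\medskip
{\it The short part of a tensorial module is generated by its column part. The long part contains no columns, and it is free over $S(V)$ with a basis of definite weights.}
\medskip

The kernel and cokernel of a map between short modules are short. Hence such a map is an isomorphism as soon as it is bijective on the column parts.

\section{Reduction to the odd line}

Since $d\hat\alpha=\widehat{s\alpha}$, taking Taylor coefficients of superforms defines a map
\be
\Phi:P\otimes_s\E\to\B\ ,\qquad\Phi(p\otimes\alpha)=p(\hat\alpha)\ .
\label{phi}
\ee
It commutes with all vector fields, and also with $\w$ if we set $\w(p\otimes\alpha)=(-1)^{|p|}p\otimes\w\alpha$. Each $P_k$ is generated by a column in its lowest weight. Thus $\Delta=0$ on $P\otimes_s\E$, and $\Phi$ maps into $\B^\sh$.

\head{The Short Part} By Pieri's rule $P_k$ contains two columns, $\Lambda^kV$ and $\Lambda^{k+1}V$. The second is the image under $\delta$ of the generators of $P_{k+1}$, because (\ref{res}) is exact and $P_{k+2}$ vanishes in weight $k+1$. Using the relations in (\ref{tens}), we see that the column part of $P\otimes_s\E$ in weight $k$ is spanned by $\Lambda^kV\otimes\E^k$. It is therefore enough to show that
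\be
\Phi:~\Lambda^kV\otimes\E^k~\longrightarrow~\mbox{(column part of $\B$ in weight $k$)}
\label{col}
\ee
is bijective. This map comes from a map of vector bundles over $M$, so we may work in a chart.

Fix a monomial of weight $k$ and let its indices run over all values. This gives an equivariant image of $V^{\otimes k}$, whose column part is obtained by total antisymmetrization. Equivalently, it is spanned by the components of the form obtained by contracting every index with $d\zeta^A$. The contraction kills any factor with two or more derivatives. It turns the other factors into $dX$, $\A$, $d\A$, $C$ and $dC$. The resulting form is some $\hat\alpha$, and so (\ref{col}) is onto.

Since $\Lambda^kV$ is absolutely irreducible, the kernel of (\ref{col}) is $\Lambda^kV$ times a subspace of $\E^k$. Let $\theta$ be one of the odd coordinates. The coefficient of $(d\theta)^k$ in $\hat\alpha(0)$ is obtained from $\alpha$ by
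\[
(z,dz,\eta,\phi,\bar\eta,\bar\phi)~\to~
(X,\del_\theta X,\A_\theta,\del_\theta\A_\theta,C,\del_\theta C)\ .
\]
The variables on the right are independent and have the same parities as those on the left. This coefficient vanishes only for $\alpha=0$, so (\ref{col}) is injective. By Section 4, $\Phi$ is an isomorphism onto $\B^\sh$. In particular $\B^\sh=\ker\Delta$ and $\B^\lo={\rm im}\,\Delta$.

\head{The Long Part} The operator $\w$ commutes with $gl(m+1|N)$. Hence $\B^\lo/\ker\w$ and $H(\w,\B^\lo)$ are long tensorial modules, and both are free over $S(V)$. Lift a basis of the first to $\B^\lo$, and lift a basis of the second to cocycles. Denote the spans of these lifts by $L'$ and $L''$. Then $\w L'$ freely generates the coboundaries, so
\[
L~=~L'\oplus\w L'\oplus L''
\]
is a subcomplex that freely generates $\B^\lo$ over $S(V)$. By (\ref{tri}) it also freely generates $\B^\lo$ over $U$. This establishes our main result:

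\medskip
{\it For every flat superspace with $N\geq1$, every connected $G$ and every $G$-manifold $M$, the local BRST complex decomposes as a complex of $U$-modules,}
\be
\B~=~\ker\Delta\oplus{\rm im}\,\Delta~\cong~(P\otimes_s\E)~\oplus~(U\otimes L)\ ,
\label{main}
\ee
{\it where $L$ is a complex of vector spaces.}

\head{The Cohomology} Taking column parts is an exact operation. Thus (\ref{col}) identifies the column part of $H^g(\w,\B)$ in weight $k$ with $\Lambda^kV\otimes H^g(\w,\E^k)$. The map
\be
P\otimes_sH^g(\w,\E)~\longrightarrow~H^g(\w,\B)^\sh
\label{coh}
\ee
is then bijective on column parts, and so it is an isomorphism. With (\ref{split}) we get, at every ghost number,
\be
H^g(\w,\B)~\cong~\bigoplus_kZ_k\otimes H^k\bigl(s,H^g(\w,\E)\bigr)~\oplus~\mbox{(free $U$-module)}\ .
\label{all}
\ee
For $g=0$ we have $H^0(\w,\E)=\Omega_G$, and (\ref{all}) becomes (\ref{intro}).

On $\R^{0|1}$ only columns occur, $L=0$ and every $Z_k$ is one dimensional. Then (\ref{intro}) says that the $\theta$-translation has the cohomology $H^*_G(M)$ on the kernel of $\w$, which is the statement of \cite{nt}.

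\medskip

Two extensions follow from the same proof. First, we have used only that the fields and ghosts are superforms, and that $\w$ comes from a differential on $\E$ which preserves the form degree and anticommutes with $s$. Thus (\ref{main}) and (\ref{all}) also hold for gauge theories of higher forms, at any stage of reducibility, if $\E$ has one doublet for each field and ghost.

Second, $\Sigma$ may be any Lie supergroup with $N\geq1$. In coordinates centered at the identity, $D_A-\del_A$ acts by a vector field that vanishes at the origin, and so it does not raise the weight. The image of $\Phi$ is stable under all vector fields, and the argument following (\ref{tri}) shows that $U\otimes L\to\B/{\rm im}\,\Phi$ is bijective. Hence (\ref{main}) persists, with $UL$ in place of ${\rm im}\,\Delta$. In the following we return to flat superspace and to the fields of Section 3.

\section{Invariant actions and anomalies}

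{\it Lagrangians modulo D-Terms:} For a $U$-module $F$ we put $\bar F=F/\sum_\mu D_\mu F$. This is a module over the Grassmann algebra $\bar U$ generated by the $D_\alpha$. With $D^N$ the product of all $N$ odd derivatives, we define
\[
\I(F)~=~\{f\in\bar F\,:\,D_\alpha f=0\}\,\big/\,D^N\bar F\ .
\]
An element of $\I(\Op)$ is a gauge invariant component Lagrangian that is supersymmetric up to divergences of gauge invariant currents. It is taken modulo such divergences and modulo D-terms, by which we mean full Berezin integrals of gauge invariant superfields. Since $\I$ vanishes on free modules, (\ref{intro}) gives
\be
\I(\Op)~\cong~\bigoplus_k\I(Z_k)\otimes H^k_G(M)\ .
\label{lag}
\ee

The factors $\I(Z_k)$ depend on $\ts$ alone. To compute them, note that (\ref{res}) is also a free resolution over the polynomial ring $\R[D_\mu]$. The homology of $\bar P$ is therefore $H_j(\bar P)=\Lambda^j\R^m$. Assign dimension one to $D_\alpha$ and two to $D_\mu$. Then $H_j(\bar P)$ has dimension $2j$, so the $D_\alpha$ act trivially on it.

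Because $\bar P_j$ is free over $\bar U$, multiplication by $D^N$ identifies $\Lambda^j\ts$ with the invariant elements of $\bar P_j$. This commutes with $\delta$ and induces maps $\nu_j:H_j(\ts)\to\Lambda^j\R^m$. We claim that there is an exact sequence
\be
H_k(\ts)\stackrel{\nu_k}{\longrightarrow}\Lambda^k\R^m\longrightarrow\I(Z_k)
\longrightarrow\ker\nu_{k-1}\longrightarrow{\rm Hom}(\R^N,\Lambda^k\R^m)\ .
\label{five}
\ee

Indeed, if $f\in\bar Z_k$ is invariant then $\delta f=D^N\gamma$ for a unique cycle $\gamma\in\Lambda^{k-1}\ts$, and $\nu_{k-1}[\gamma]=0$. This cycle is a boundary exactly when $f$ can be changed by a D-term so that $\delta f=0$, that is, $f\in H_k(\bar P)$. Such an $f$ is itself a D-term exactly when it lies in the image of $\nu_k$. Conversely, for $[\gamma]\in\ker\nu_{k-1}$ we can solve $\delta f=D^N\gamma$. The classes $D_\alpha f\in H_k(\bar P)$ do not depend on the choices made. They define the last map, and they vanish exactly when $f$ is invariant.

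The maps $\nu_k$, $\nu_{k-1}$ and the last map in (\ref{five}) vanish in three cases. For $k\geq m+2$ their targets are zero. For $N>m$ we use that $D^N\Lambda^j\ts$ has dimension at least $N+j$, which exceeds $2j$ when $j\leq m$. Likewise $D_\alpha f$ has dimension at least $N+k>2k$. For $\Gamma=0$ we may assign dimension zero to $D_\mu$ and argue in the same way. Hence
\be
\I(Z_k)~\cong~\Lambda^k\R^m\oplus H_{k-1}(\ts)
\qquad\mbox{if $k\geq m+2$, or $N>m$, or $\Gamma=0$}\ .
\label{ik}
\ee

For $\R^{0|2}$ and $k\geq1$ this gives $S^{k-1}\R^2$, the factor found by Zucchini \cite{zu}. For $N=1$ and $\Gamma=0$ it gives $\bigoplus_{j\leq k}\Lambda^j\R^m$, the Donaldson-Witten descendants of a class of degree $k$.

\head{Chern-Simons Terms} Next we consider full superspace integrals, defined as integrands $b\in\B$ modulo $\ts\B=\sum D_A\B$. Let
\[
\J^g~=~\{b\mbox{ of ghost number }g\,:\,\w b\in\ts\B\}\,\big/\,(\ker\w+\ts\B)\ .
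\]
This is the space of BRST invariant integrals, modulo those with an invariant integrand. It is additive under direct sums of complexes, and it vanishes for $U\otimes L$. By (\ref{main}) only $P\otimes_s\E$ contributes.

Choose a decomposition $\Lambda^k\ts=H_k(\ts)\oplus\delta Y_{k+1}\oplus Y_k$ with $\delta$ injective on $Y_k$. As in (\ref{split}), the relations eliminate the boundaries, and we obtain an isomorphism of $\w$-complexes
\[
\B^\sh/\ts\B^\sh~\cong~\bigoplus_kH_k(\ts)\otimes(\E^k/s\E^{k-1})~\oplus~\bigoplus_kY_k\otimes\E^k\ .
\]
By (\ref{coh}), the classes with invariant integrands are spanned by the elements $\gamma\otimes\alpha$ with $\w\alpha=0$. They exhaust the cohomology of the second sum. In the first sum we are left with $H_k(\ts)$ times
\[
\{\alpha\in\E^k\cap\E^{(g)}\,:\,\w\alpha\in s\E\}\,\big/\,(\ker\w+s\E)\ .
\]
Since $s$ is acyclic at positive ghost number, $\w\alpha\in s\E$ is equivalent to $\w s\alpha=0$. We conclude that
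\be
\J^g~\cong~\bigoplus_kH_k(\ts)\otimes H^k\bigl(s,\E^{(g)}/\ker\w\bigr)\ .
\label{jg}
\ee
The representative of $\gamma\otimes\alpha$ is the superspace integral of $\gamma(\hat\alpha)$, the contraction of the cycle with the frame components of the superform. At ghost number zero, (\ref{rel}) gives the complete list of Chern-Simons and gauged Wess-Zumino terms of this kind,
\be
\J^0~\cong~\bigoplus_kH_k(\ts)\otimes H^{k+1}_\rel\ .
\label{cs}
\ee

\head{Anomalies} Suppose that $G$ is compact and semisimple. Then $H^1(\w,\B)=0$, by the following standard argument \cite{bbh}. Let $u$ denote the Taylor coefficients of $\zeta^A\A_A$. Their variations $\w u$ are nonzero multiples of the derivatives of $C$, plus terms that contain $u$ and lower derivatives of $C$. We can therefore use $u$ and $\w u$ as part of the generators of $\B$. The ideal they generate is acyclic: its powers give a finite filtration in each weight, and each successive quotient has a factor of positive degree in these doublets.

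The quotient of $\B$ by this ideal is the Lie algebra cochain complex of $\g$. In each weight its coefficients are the smooth sections of a $G$-vector bundle on $M$. Invariant sections contribute nothing in degree one, since $H^1(\g)=0$. On sections with zero average, the Casimir of $\g$ is inverted by convolution with the Green function of $G$. As this Casimir acts trivially on cohomology, they contribute nothing either.

It follows that $\J^1$ is the full space $H^1(\w,\B/\ts\B)$ of consistent superspace anomalies. Taking column parts, we also get $H^1(\w,\E)=0$. The kernel of $\w$ in $\E^{(1)}$ is then $\w\E^{(0)}\cong\E^{(0)}/\Omega_G$. Because $\E^{(1)}$ is $s$-acyclic,
\[
H^k(s,\E^{(1)}/\ker\w)~\cong~H^{k+1}(s,\E^{(0)}/\Omega_G)\ ,
\]
and (\ref{jg}) becomes
\be
H^1(\w,\B/\ts\B)~\cong~\bigoplus_kH_k(\ts)\otimes H^{k+2}_\rel\ .
\label{anom}
\ee

The map $\Phi$ commutes with the linear automorphisms of $\ts$. Lorentz invariance and R-symmetry can therefore be imposed directly on the first factors in (\ref{lag}), (\ref{cs}) and (\ref{anom}), keeping in mind the transformation of the Berezin measure.

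\section{Extensions of closed forms}

An invariant symplectic form has an equivariantly closed extension exactly when it has an equivariant momentum map \cite{ab}. In \cite{nt} the obstruction appears as the two-cocycle $\kappa_{ab}$ in the Poisson brackets of the Hamiltonians. The same type of obstruction governs the gauging of bosonic sigma models \cite{fs}. A larger superspace offers many more operators with which one could try to cancel it. We shall now decide when this is possible.

Let $G$ again be any connected group, and let $\omega$ be an invariant closed $k$-form on $M$. By a {\it gauging} of $\omega$ we mean a closed $k$-superform whose frame components lie in $\Op$, and which reduces to $X^*\omega$ at $\A=0$. It may contain any number of derivatives.

Setting $\A=0$ defines a map $r:\Op\to\Op_0$, where $\Op_0$ consists of the $G$-invariant operators built from $X$ alone. This map commutes with $gl(m+1|N)$. The argument of Section 5 gives $\Op_0^\sh=P\otimes_s\Omega(M)^G$, and on the short parts $r$ is induced by $\eta=\phi=0$. A gauging is the same as a $U$-linear map
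\[
j:Z_k\to\Op\qquad\mbox{with}\qquad rj[p]=p\otimes\omega\ .
\]

Every invariant form $\beta$ has a basic extension $\beta_h$, obtained by replacing $dz^i$ with $dz^i-\eta^a\X_a^i$. If $\omega$ has a closed basic extension, this gives a gauging. If $Z_k$ is projective over $U$ there is always a gauging: compose a section of $P_k\to Z_k$ with $p\mapsto p(\hat\omega_h)$.

Conversely, suppose that $\omega$ has a gauging $j$ but no closed basic extension. Choose a linear functional $\ell$ on $\Omega^k(M)^G$ with $\ell(\omega)=1$ which vanishes on all forms that have such an extension. It vanishes in particular on $d\beta=r(s\beta_h)$. We can then define a $U$-linear map $\ell_*:\Op_0\to Z_k$ by $p\otimes\alpha\mapsto\ell(\alpha)[p]$ in form degree $k$, and by zero in other degrees and on the long part. It satisfies $\ell_*rj=1$.

Since $\ell r$ vanishes on closed elements, we have $\ell r=\ell's$ for some functional $\ell'$ on $\Omega_G^{k+1}$. Define $\psi:\Op\to P_k$ by
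\[
\psi(p\otimes\alpha)=\begin{cases}
\ell(r\alpha)\,p&\alpha\in\Omega_G^k\ ,\\
\ell'(\alpha)\,\delta p&\alpha\in\Omega_G^{k+1}\ ,
\end{cases}
\]
and by zero in other degrees and on the long part. This respects the relations in (\ref{tens}), and its projection to $Z_k$ is $\ell_*r$. Therefore $\psi j$ is a section of $P_k\to Z_k$, and $Z_k$ must be projective.

\medskip

It remains to determine when $Z_k$ is projective; this is a form of the known criterion for finite global dimension \cite{bogvad}. As $Z_k$ is positively graded, it is projective, and even free, exactly when $\Tor_1^U(\R,Z_k)=H_{k+1}(\ts)$ vanishes. Similarly it is free over $\R[D_\mu]$ exactly when $\Lambda^{k+1}\R^m=0$. Thus $k\geq m$ is necessary.

If the quadrics (\ref{quad}) have a common complex zero $\xi\neq0$, then $\R[\xi]/(q)$ is nonzero in every degree. So is $H_*(\ts)$, and no $Z_k$ is projective. If they have no such zero, their Koszul homology is finite dimensional and $Z_k$ is free for large $k$. For $k\geq m$ the sequence
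\[
0\to\bar Z_{k+1}\to\bar P_k\to\bar Z_k\to0
\]
is exact. Free modules over the Grassmann algebra $\bar U$ are injective. By downward induction these sequences split, and $\bar Z_k$ is free for all $k\geq m$. Then $\Tor_1^U(\R,Z_k)=\Tor_1^{\bar U}(\R,\bar Z_k)=0$.

A common zero of the quadrics is a complex supercharge $\xi^\alpha D_\alpha$ that squares to zero. Hence we have the following alternative:

\medskip
{\it If $k\geq m$ and there is no nonzero nilpotent complex supercharge, every invariant closed $k$-form can be gauged. In all other cases such a form can be gauged if and only if it has an equivariantly closed extension.}
\medskip

For the symplectic form this means that a nontrivial cocycle $\kappa_{ab}$ cannot be cancelled by any local terms when $m\geq3$, or when some supercharge is nilpotent. On the remaining superspaces, such as the superline with $D^2=\del_x$, it is no obstruction.

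\section{Conventional constraints}

In applications one usually constrains the odd frame components of the curvature,
\[
\mathcal{F}_{\alpha\beta}=D_\alpha\A_\beta+D_\beta\A_\alpha+[\A_\alpha,\A_\beta]
-2\Gamma^\mu_{\alpha\beta}\A_\mu\ .
\]
Constraints $y_i=\sigma_i^{\alpha\beta}\mathcal{F}_{\alpha\beta}=0$ with constant $\sigma$ are called conventional if the vectors $\sigma_i^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ are linearly independent. The usual vector multiplets of three dimensional minimal supersymmetry, and of two dimensional $(1,1)$ and $(0,1)$ supersymmetry, are defined in this way.

The $y_i$ can then replace some of the $\A_\mu$ as independent superfields. They transform linearly under $\w$, while the remaining fields transform among themselves. The degree in $y$ therefore gives a decomposition $\B=\bigoplus_{l\geq0}\B[l]$ into complexes of $U$-modules, and $\B[0]$ is the complex of the constrained theory.

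Introduce a second copy $y'$ of these fields. By partial integration, the operators linear in $y'$ form a complex $U\otimes\tilde L$, where $\tilde L$ consists of those in which $y'$ is not differentiated. Polarization maps $\B[l]$ into this complex, and setting $y'=y$ afterwards multiplies by $l$. Both maps commute with $U$ and $\w$. Thus $\B[l]$ is a direct summand of $U\otimes\tilde L$ for $l\geq1$, and it contributes neither to $\I(\Op)$ nor to $\J^g$. Moreover $y=0$ at $\A=0$, so the part of a gauging that has degree zero in $y$ is again a gauging. We conclude that {\it all results of Sections 6 and 7 hold unchanged under conventional constraints.}

\medskip

As an example we take $\R^{3|2}$ with $\mathcal{F}_{\alpha\beta}=0$. Here $H_k(\ts)$ is a Lorentz scalar for $k=0,3$, a spinor for $k=1,2$, and zero otherwise \cite{brandt2}. In particular $Z_k$ is free for $k\geq3$. For smaller $k$, (\ref{five}) shows that $\I(Z_k)$ contains one scalar if $k=0,1$ and none if $k=2$.

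The Lorentz invariant Lagrangians modulo D-terms are therefore given by $H^0_G(M)\oplus H^1_G(M)$. They are the constants and the multivalued superpotentials, and there are no others at any order in derivatives. Since $H^1_\rel=0$ by (\ref{rel}), the Lorentz invariant Chern-Simons terms are given by $H^4_\rel$. For compact semisimple $G$ the Lorentz invariant anomalies are given by $H^5_\rel$; here $H^2_\rel=0$ because $BG$ has no real cohomology in degrees one to three.

\section{Conclusions}

We have shown that the two operator model of \cite{nt} is universal. On any superspace, the local BRST complex of a gauged sigma model is induced from $s$ and $\w$ on the odd line, up to a free complex. In flat superspace the two summands are the kernel and the image of the projective Casimir.

As a result, the Lagrangians that are not D-terms, the Chern-Simons terms and the anomalies all factorize in each degree. One factor depends only on the supertranslation algebra, and the other only on the action of $G$ on $M$. We have also found exactly when the obstruction to an equivariant extension survives in superspace.

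These results are off shell. They do not cover chirality constraints or the other non-conventional constraints of super Yang-Mills theory with four or more supercharges, such as those in \cite{brandt}. Such constraints are not preserved by the projective algebra, so their treatment requires a further argument.

\end{document}
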